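\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}

\title{Stuck walks: A short proof of localization on $L+2$ sites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 60G42}
\keywords{Stuck walks, self-interacting random walks, localization}

\begin{document}

\begin{abstract}
Erschler, T\'oth and Werner introduced a random walk on $\Z$ that is repelled by its local time on the two adjacent edges and attracted by its local time on the next two. They conjectured that it ends up on exactly $L+2$ sites when the ratio $\alpha$ of attraction to repulsion lies in an explicit interval $(\alpha_{L+1},\alpha_L)$. Kious proved that it ends up on $L+2$ or $L+3$ sites. We give a short, self-contained proof of his theorem. The proof also excludes $L+3$, and so establishes the conjecture. It rests on one estimate for the passage of the walk between two sites at distance $L+2$.
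\end{abstract}

\maketitle

\section{Introduction}

Consider a path $X=(X_n)_{n\ge0}$ on $\Z$ that starts at $0$ and moves by $\pm1$ at each step. We call $\{j-1,j\}$ the edge $j$, and write $l_n(j)$ for the number of times it is crossed, in either direction, during the first $n$ steps. Given $\alpha\in\R$, the \emph{stream} at site $j$ and time $n$ is
\begin{equation}\label{stream}
\Delta_n(j):=-\alpha\, l_n(j-1)+l_n(j)-l_n(j+1)+\alpha\, l_n(j+2).
\end{equation}
We abbreviate $\Delta_n(X_n)$ to $\Delta_n$ and set $\F_n:=\sigma(X_0,\dots,X_n)$. Given also $\beta>0$, the walk of Erschler, T\'oth and Werner \cite{ETW} has the transition rule
\begin{equation}\label{law}
\Pb(X_{n+1}=X_n\pm1\mid\F_n)=\frac{1}{1+e^{\mp2\beta\Delta_n}}.
\end{equation}
Thus a positive stream pushes the walker to the right and a negative one to the left. The model is symmetric: $-X$ has the same law as $X$, and its stream at $j$ is $-\Delta_n(-j)$.

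For $\alpha=0$ this is the true self-repelling walk studied by T\'oth \cite{Toth}. The known and conjectured behavior for other values of $\alpha$ is surveyed in \cite{ETW2}. Our subject is the regime $\alpha>1/3$, where the attraction is strong enough to trap the walk. This regime is divided into intervals by the decreasing sequence
\[
\alpha_1:=+\infty,\qquad \alpha_L:=\frac{1}{1+2\cos(2\pi/(L+2))}\quad(L\ge2),
\]
whose limit is $1/3$. Write $R$ for the range of the walk and $R'$ for the set of sites that it visits infinitely often.

\begin{theorem}[Erschler, T\'oth and Werner \cite{ETW}]\label{thmETW}
Let $L\ge1$ and $\alpha\in(\alpha_{L+1},\alpha_L)$. Then $|R'|=L+2$ with positive probability, and the event $0<|R'|<L+2$ has probability zero.
\end{theorem}

Their concluding remarks raise the following problem, stated as a conjecture in \cite{Kious}.

\begin{conjecture}[Erschler, T\'oth and Werner]\label{conj}
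Under the same assumptions, $\Pb(|R'|=L+2)=1$.
\end{conjecture}

Kious came within one site of this.

\begin{theorem}[Kious \cite{Kious}, Theorems 1.4 and 1.5]\label{thmK}
Under the same assumptions, almost surely $R$ is finite and $|R'|\in\{L+2,L+3\}$. If $L=1$, then $|R'|=3$ almost surely.
\end{theorem}

We give a simpler proof of Theorem \ref{thmK}, and obtain it in the following sharp form. To our knowledge, this form is new for $L\ge2$.

\begin{theorem}\label{main}
Let $L\ge1$, $\alpha\in(\alpha_{L+1},\alpha_L)$ and $\beta>0$. Almost surely, $R$ is finite and $R'$ consists of exactly $L+2$ consecutive sites.
\end{theorem}

The proof in \cite{Kious} takes the lower bound from \cite{ETW} and establishes finiteness of the range by a strategy of Pemantle and Volkov \cite{PV}. It then shows, by nested inductions and a study of linear systems of arbitrary size, that the streams in the interior of $R'$ are $o(n)$. Finally it excludes long intervals with a martingale argument and a monotone coupling of continuous-time walks. That coupling extends the one by which Tarr\`es \cite{Tarres2} reproved his theorem \cite{Tarres1} that the vertex-reinforced walk localizes on five sites. We need neither the $o(n)$ estimate nor a continuous-time construction, and we reprove the lower bound. The only outside results used are the Borel--Cantelli lemma, Fatou's lemma and L\'evy's zero-one law.

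Several ideas do come from the earlier papers. Controlling streams through the jumps made against them is the method of \cite{ETW}. The positive weights of Lemma \ref{weights} are those of \cite[Proposition 4.5]{Kious}; we give a formula for them in place of an induction. Kious combines these weights with a last-visit bound like Lemma \ref{last} to prove that the range is finite \cite[Section 5]{Kious}, and he treats $L=1$ by repeated attempts to trap the walk \cite[Section 7]{Kious}. Our main addition is the contraction estimate of Proposition \ref{passage}(ii). It allows the argument for finite range, designed for unexplored territory, to be repeated on an interval that the walk has crossed many times.

\section{Outline of the proof of Theorem \ref{main}}

From now on $L\ge1$, $\alpha\in(\alpha_{L+1},\alpha_L)$ and $\beta>0$ are fixed, and
\[
N:=L+2.
\]
For two sites $x,y$ at distance $N$, we measure the strongest stream that helps the walker to go from $x$ to $y$ by
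\[
h_n(x,y):=\max\bigl\{\bigl(\operatorname{sgn}(y-x)\,\Delta_n(j)\bigr)^+:\ j\text{ strictly between }x\text{ and }y\bigr\}.
\]
The central estimate is proved in Section \ref{secpassage}.

\begin{proposition}\label{passage}
There is a finite constant $C=C(\alpha,\beta)$ with the following property. Let $|x-y|=N$, and let $S$ be a stopping time with $X_S=x$ on $\{S<\infty\}$. Put $T:=\inf\{n\ge S:X_n=y\}$ and $h:=h_S(x,y)$. Then, on $\{S<\infty\}$,
\begin{enumerate}
\item[(i)] $\Pb(T=\infty\mid\F_S)\ge\exp(-Ce^{2\beta h})$;
\item[(ii)] $\E\bigl[h_T(y,x)\1_{\{T<\infty\}}\mid\F_S\bigr]\le h/2+C$.
\end{enumerate}
\end{proposition}

In words, a passage from $x$ to $y$ has a definite chance of failing unless the help $h$ is large. If it succeeds, the help left for the return trip is on average at most half as large, up to a constant.

The reason is as follows. A certain average of the streams between $x$ and $y$ turns against the walker at a linear rate while it is between these sites. When it reaches $y$, none of these streams opposes it by much more than it did at the last jump from the corresponding site. A long passage therefore requires a jump against a stream proportional to its duration, and this is exponentially unlikely.

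In Section \ref{secupper} we deduce two consequences.

\begin{proposition}\label{finite}
The range $R$ is almost surely finite.
\end{proposition}

\begin{proposition}\label{upper}
For every $x\in\Z$, we have $\Pb(x\in R'\text{ and }x+N\in R')=0$.
\end{proposition}

The lower bound is due to \cite{ETW}. A short proof is given in Section \ref{seclower}.

\begin{proposition}\label{lower}
Almost surely on $\{|R|<\infty\}$, we have $|R'|\ge N$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{finite}, $R$ is almost surely finite, so $R'$ is a nonempty interval. By Proposition \ref{upper}, it contains no two sites at distance $N$, so $|R'|\le N$. Proposition \ref{lower} gives the opposite inequality.
\end{proof}

\section{Trigonometric weights}

For a function $l:\Z\to\R$, let $\Delta[l](j)$ be the right-hand side of \eqref{stream} with $l$ in place of $l_n$. If $(c_j)_{j\in\Z}$ has finite support, then
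\begin{equation}\label{adjoint}
\sum_j c_j\,\Delta[l](j)=\sum_i (Dc)_i\,l(i),\qquad (Dc)_i:=\alpha c_{i-2}-c_{i-1}+c_i-\alpha c_{i+1}.
\end{equation}
We apply the operator $D$ to arbitrary sequences as well.

Define $\omega\in(0,\pi)$ by $1+2\cos\omega=1/\alpha$. The assumption on $\alpha$ becomes
\begin{equation}\label{omega}
\frac{2\pi}{N+1}<\omega<\frac{2\pi}{N}.
\end{equation}
The polynomial $\alpha-z+z^2-\alpha z^3=\alpha(1-z)(1-2z\cos\omega+z^2)$ has roots $1$ and $e^{\pm i\omega}$, so $D$ annihilates constants and sinusoids of frequency $\omega$. It maps the sequence $j\mapsto j$ to the constant $1-3\alpha$. Hence the sequences
\[
G_j:=\sin\frac{j\omega}{2}\,\sin\frac{(j+1)\omega}{2}=\frac12\Bigl(\cos\frac\omega2-\cos\frac{(2j+1)\omega}{2}\Bigr),
\qquad g_j:=j-\frac{\sin j\omega}{\sin\omega}
\]
satisfy
\[
DG=0,\qquad Dg=1-3\alpha<0,\qquad G_{-1}=G_0=g_{-1}=g_0=0.
\]
By \eqref{omega} and the inequality $|\sin j\omega|\le j\sin\omega$ for $j\ge0$, their signs are
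\begin{equation}\label{signs}
G_j>0\ \text{ and }\ g_j\ge0\quad(1\le j\le N-1),\qquad G_N<0<g_N.
\end{equation}

\begin{lemma}\label{weights}
There are positive numbers $c_1,\dots,c_{N-1}$ with sum $1$, and $d>0$, such that in the linear form
\[
\Phi[l]:=\sum_{j=1}^{N-1}c_j\,\Delta[l](j)
\]
the coefficient of $l(i)$ equals $-d$ for $1\le i\le N-1$ and is nonpositive for $i\le0$.
\end{lemma}

\begin{proof}
For $j\in\Z$, let $c_j:=(g_NG_j-G_Ng_j)/Z$, with a constant $Z>0$. By \eqref{signs}, $c_1,\dots,c_{N-1}$ are positive, and we choose $Z$ so that their sum is $1$. The sequence $Dc$ is the negative constant $-d:=(3\alpha-1)G_N/Z$.

Now replace $c_j$ by $0$ outside $\{1,\dots,N-1\}$. Since $c_{-1}=c_0=c_N=0$, this does not alter $(Dc)_i$ for $1\le i\le N-1$. After the replacement, $(Dc)_0=-\alpha c_1$ and $(Dc)_i=0$ for $i<0$. The lemma follows from \eqref{adjoint}.
\end{proof}

The next lemma is needed only for the lower bound.

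\begin{lemma}\label{short}
Let $1\le b\le N-2$, and let $p:\Z\to\R$ vanish outside $\{1,\dots,b\}$, with $p(b)>0$. Then $\Delta[p](j)>0$ for some $j\in\{1,\dots,b\}$.
\end{lemma}

\begin{proof}
Apply \eqref{adjoint} to $c_j:=G_j\1_{\{1\le j\le b\}}$. This sequence agrees with $G$ on $\{-1,\dots,b\}$, so $(Dc)_i=0$ for $1\le i<b$ and $(Dc)_b=\alpha G_{b+1}$. Therefore
\[
\sum_{j=1}^bG_j\,\Delta[p](j)=\alpha G_{b+1}\,p(b),
\]
and $G_1,\dots,G_{b+1}$ are positive by \eqref{signs}.
\end{proof}

\section{One passage: Proof of Proposition \ref{passage}}\label{secpassage}

We first compare a stream with its value at the last visit to the site.

\begin{lemma}\label{last}
Let $m\le n$ and $X_m=j$. If the walk is strictly to the right of $j$ at all times in $(m,n]$, then $\Delta_n(j)\ge\Delta_m-1$. If it is strictly to the left at all those times, then $\Delta_n(j)\le\Delta_m+1$.
\end{lemma}

\begin{proof}
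In the first case, between times $m$ and $n$ the edges $j-1$ and $j$ are not crossed, and the edge $j+1$ is crossed at most once. Crossings of the edge $j+2$ increase the stream at $j$. The second case is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{passage}]
By symmetry we may assume that $y=x+N$. The starting point of the walk plays no role below, so we relabel the sites to have $x=0$ and $y=N$. We work on $\{S<\infty\}$.

Let $I:=\{1,\dots,N-1\}$, and let $n_k$ be the $k$th time in $[S,T)$ at which the walk is in $I$, with $n_k:=\infty$ if there is no such time. These are stopping times. With $d$ as in Lemma \ref{weights}, define
\[
Y:=\sup\Bigl\{1-\Delta_{n_k}-\frac{dk}{3}:\ k\ge1,\ n_k<\infty,\ X_{n_k+1}=X_{n_k}+1\Bigr\},
\]
where $\sup\varnothing=-\infty$. Thus $Y$ measures the strongest stream overcome by a jump to the right, after an allowance that grows with the time spent in $I$ during this passage.

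\smallskip
\emph{Step 1: the law of $Y$.} Let $t$ be real and $\F_S$-measurable, and put $u_k:=e^{-2\beta(t-1+dk/3)}$. The event $\{Y>t\}$ is the union over $k\ge1$ of the events
\[
B_k:=\bigl\{n_k<\infty,\ X_{n_k+1}=X_{n_k}+1,\ e^{2\beta\Delta_{n_k}}<u_k\bigr\}.
\]
By \eqref{law}, $\Pb(B_k^c\mid\F_{n_k})\ge1/(1+u_k)\ge e^{-u_k}$. Since $B_1,\dots,B_{k-1}$ belong to $\F_{n_k}$, successive conditioning gives
\begin{equation}\label{gumbel}
\Pb(Y\le t\mid\F_S)\ge\exp\Bigl(-\sum_{k\ge1}u_k\Bigr)=\exp\bigl(-C_0e^{-2\beta t}\bigr),
\end{equation}
where $C_0:=\sum_{k\ge1}e^{2\beta(1-dk/3)}<\infty$. In particular $\Pb(Y>t\mid\F_S)\le C_0e^{-2\beta t}$, so $\E[Y^+\mid\F_S]\le C_0/(2\beta)$.

\smallskip
\emph{Step 2: a pathwise bound.} Suppose that $T<\infty$, and let $\tau\ge1$ be the number of finite $n_k$. For $j\in I$, the last visit to $j$ before $T$ occurs at a time $n_k$ with $k\le\tau$. After it, the walk stays strictly to the right of $j$ up to time $T$. Lemma \ref{last} and the definition of $Y$ give
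\begin{equation}\label{end}
\Delta_n(j)\ge-Y-\frac{d\tau}{3}\qquad\text{for all }j\in I\text{ and }n\in\{T-1,T\}.
\end{equation}

Between times $S$ and $T-1$, the walk crosses only edges $i\le N-1$. Each of its $\tau$ visits to $I$ is reached through one of the edges $1,\dots,N-1$. By Lemma \ref{weights}, $\Phi[l_{T-1}]\le\Phi[l_S]-d\tau$. Since $\Phi$ is a convex combination of the streams in $I$, we obtain
\[
-Y-\frac{d\tau}{3}\le\Phi[l_{T-1}]\le\Phi[l_S]-d\tau\le h-d\tau,
\]
that is,
\begin{equation}\label{duration}
0<\frac{d\tau}{3}\le\frac{h+Y}{2}.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} By \eqref{duration}, $T<\infty$ forces $Y>-h$. So (i) follows from \eqref{gumbel} with $t=-h$, for any $C\ge C_0$. Moreover, on $\{T<\infty\}$, \eqref{end} and \eqref{duration} give
\[
h_T(y,x)\le\Bigl(Y+\frac{d\tau}{3}\Bigr)^+\le\frac h2+\frac32\,Y^+ .
\]
Taking conditional expectations proves (ii), for any $C\ge3C_0/(4\beta)$.
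\end{proof}

\section{Repeated passages: Proofs of Propositions \ref{finite} and \ref{upper}}\label{secupper}

\begin{proof}[Proof of Proposition \ref{finite}]
For $m\ge0$, let $S_m$ be the hitting time of $mN$. At that time no edge $j>mN$ has been crossed, so $\Delta_{S_m}(j)=-\alpha\,l_{S_m}(j-1)\le0$ for every $j>mN$. Thus $h_{S_m}(mN,(m+1)N)=0$, and Proposition \ref{passage}(i) yields by induction
\[
\Pb(S_m<\infty)\le(1-e^{-C})^m.
\]
Hence $R$ is almost surely bounded above, and by symmetry it is bounded below.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Put $x_i:=x$ for even $i$ and $x_i:=x+N$ for odd $i$. Let $T_0$ be the hitting time of $x_0$, and let $T_{i+1}:=\inf\{n\ge T_i:X_n=x_{i+1}\}$. We must show that $A:=\bigcap_i\{T_i<\infty\}$ has probability zero.

Set $H_i:=h_{T_i}(x_i,x_{i+1})$ if $T_i<\infty$, and $H_i:=0$ otherwise. Proposition \ref{passage}(ii) gives $\E[H_{i+1}\mid\F_{T_i}]\le H_i/2+C$, and therefore $\E[H_i\mid\F_{T_0}]\le H_0+2C$ for all $i$. By Fatou's lemma, $\liminf_iH_i<\infty$ almost surely.

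On $\{T_i<\infty\}$, Proposition \ref{passage}(i) gives
\[
\Pb(A\mid\F_{T_i})\le1-\exp\bigl(-Ce^{2\beta H_i}\bigr).
\]
So $\liminf_i\Pb(A\mid\F_{T_i})<1$ almost surely on $A$. But $A$ belongs to $\sigma(\bigcup_i\F_{T_i})$, so L\'evy's zero-one law \cite[Section 5.5]{Durrett} states that $\Pb(A\mid\F_{T_i})\to\1_A$ almost surely. Hence $\Pb(A)=0$.
\end{proof}

\section{Short intervals: Proof of Proposition \ref{lower}}\label{seclower}

\begin{proof}[Proof of Proposition \ref{lower}]
By \eqref{law}, $\Pb(X_{m+1}=X_m-1,\ \Delta_m>\sqrt m)\le e^{-2\beta\sqrt m}$. By the Borel--Cantelli lemma, almost surely every jump to the left at a sufficiently late time $m$ has $\Delta_m\le\sqrt m$. Fix a path with this property and with finite range. Relabel the sites so that $R'=\{0,\dots,K\}$, and suppose for contradiction that $K\le N-2$.

The path eventually stays in $R'$. So we can let $n\to\infty$ along a sequence of times with $X_n=0$ such that $l_n/n$ converges to a probability vector $p$ supported on the edges $1,\dots,K$. For $1\le j\le K$, the time $m$ of the last visit to $j$ before $n$ tends to infinity with $n$, and the path is strictly to the left of $j$ during $(m,n]$. For large $n$, Lemma \ref{last} gives
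\[
\Delta_n(j)\le\Delta_m+1\le\sqrt n+1.
\]
Dividing by $n$ and passing to the limit, we get $\Delta[p](j)\le0$ for $1\le j\le K$. This contradicts Lemma \ref{short}, applied to the largest $b$ with $p(b)>0$.
\end{proof}

\section{Generalizations}

The proof makes little use of the form of \eqref{law}. Suppose instead that the walk jumps to the right with probability $F(\Delta_n)$, where $F:\R\to(0,1)$ is nondecreasing, $F(-t)=1-F(t)$ and $\int_0^\infty tF(-t)\,dt<\infty$. The lower bound in \eqref{gumbel} becomes $\prod_{k\ge1}F(t-1+dk/3)$. This product is positive and nondecreasing in $t$, which is all that Section \ref{secupper} uses of Proposition \ref{passage}(i). It also bounds $\E[Y^+\mid\F_S]$ by the finite constant $\int_0^\infty\sum_{k\ge1}F(1-t-dk/3)\,dt$, which gives Proposition \ref{passage}(ii). Finally $\sum_mF(-\sqrt m)<\infty$, as Section \ref{seclower} requires. So Theorem \ref{main} holds for these walks too.

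As in \cite{ETW,Kious}, the critical values of $\alpha$ are not covered. At $\alpha=\alpha_{L+1}$ we have $G_N=0$, so the constant $d$ of Lemma \ref{weights} vanishes and the argument of Section \ref{secpassage} does not apply.

\end{document}
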